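# Permanent interaction-induced directed transport in quantum chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two coupled kicked systems have indicated that interactions can generate a directed quantum current when only the spatial symmetry is broken. Here such a current is established for infinite time and any number of particles, away from quantum resonance. We first show that coupled kicked rotors cannot sustain it if their energy stays bounded. We then couple each rotor to one chaotic degree of freedom, a quantum cat map. For all kick strengths, the current of this closed system saturates at a stretched-exponential rate. If the cat map is sufficiently unstable, the limit is nonzero for almost all couplings, both in a two-body system and in rotor networks with sine interactions. At strong coupling we obtain an explicit formula, with error bounds uniform in time and system size. The current therefore survives the thermodynamic limit.

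---

A ratchet moves particles in a preferred direction although the forces on them average to zero. This requires a drive that keeps the system out of equilibrium, and the absence of any symmetry that reverses the motion [1,2]. In most ratchets a thermal bath supplies the fluctuations. In Hamiltonian ratchets, deterministic chaos takes its place.

Single-particle Hamiltonian ratchets have been based on mixed phase space [3], unequally spaced kicks [4], quantum resonance [5] and ballistic kicked Harper dynamics [6]. Their currents need not last, since dynamical localization can destroy them [7]. Among interacting systems, currents have been found in mean-field condensates [8], and exact drift velocities are known for spin circuits in which swap gates carry the charge [9].

Paul, Kannan and Santhanam [10] proposed a simpler scheme. They coupled two kicked rotors, or two kicked Harper systems, by an interaction that breaks inversion symmetry, and observed currents numerically. They argued that each particle acts as noise on the other, and suggested an extension to many bodies. The noise picture is also supported by simulations of semiclassical chaotic environments [11].

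These finite-time results leave open whether the current is permanent, whether the noise picture holds at all times, and whether the effect survives in large systems. We answer all three questions positively when the chaotic subsystem is a cat map. To our knowledge, this is the first proof of a permanent interaction-induced current in a closed, nonresonant system of kicked rotors. All proofs are in the supplementary material.

Place $N$ rotors on a finite simple graph with degrees at most $\Delta\ge1$. With $f(t)=\sum_n\delta(t-n)$, let

$$H_0=\sum_j \frac{p_j^2}{2}+V(q)f(t),\qquad V=\sum_jK_j\cos q_j+\sum_{\langle jl\rangle}\varepsilon_{jl}\cos(q_j-q_l+\phi_{jl}).\tag{1}$$

For $N=2$ and $\phi_{12}=-\pi/2$, this is the sine-coupled pair of Ref. [10]. Each period consists of a kick followed by free motion.

Every particle starts with momentum wave function $\sqrt{g(p)}$. Here $g$ is an even, square-integrable probability density supported in $|p|<\min(\hbar,\pi)/2$. This is equivalent to starting at zero momentum and averaging over quasi-momenta, as in Ref. [10]. Write $\hat g(m)=\int g(p)e^{imp}dp$, so that $\hat g(1)>0$.

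The current $I_j(n)$ is $\langle p_j\rangle$ after $n$ periods. Since $q_j(n)-q_j(n-1)=p_j(n)$, its time average is the drift velocity. There is an obstruction to a permanent current, which adapts the argument for the quantum boomerang effect [12].

**Proposition.** *If $\sup_n\sum_j\langle p_j^2\rangle<\infty$ under $H_0$, then $T^{-1}\sum_{n=1}^TI_j(n)\to0$ for every $j$. The same holds with the Harper kinetic energy $L_j\cos p_j$.*

A current plateau in a localized pair of rotors is therefore transient. To obtain a permanent one, we give each rotor a partner with position $x_j$ and momentum $y_j$:

$$H=H_0+\sum_j\Big[\frac{y_j^2}{2}-\frac{\Lambda}{2}x_j^2f(t)\Big]+\gamma\sum_jw(q_j-x_j)f(t).\tag{2}$$

The partners start in the same state as the rotors, and $\Lambda\ge1$ is an integer. An isolated partner follows the hyperbolic map $y\to y+\Lambda x$, $x\to x+y$, quantized on the plane [13]. For $\Lambda=1$ it is Arnold's cat map. The interaction $w$ is a real trigonometric polynomial with nonzero first harmonic.

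For $N=1$, Eq. (2) has the general two-particle form proposed in Ref. [10], and both subsystems are inversion symmetric. For every $N$ it is deterministic and time-reversal invariant.

We take $0<\hbar<2\pi$ and assume the nonresonance condition

$$|\sin(n\hbar/2)|\ge c_0|n|^{-b}\qquad(n\in\mathbb Z,\ n\ne0)\tag{3}$$

for some $b>0$ and $0<c_0\le1$. It holds for almost every $\hbar$. It also holds for the value $\hbar=1$ of Ref. [10], by Mahler's bound $|\pi-u/v|>v^{-42}$ for integers $u,v\ge2$ [14].

For comparison, let $I_j^{\rm noise}$ be the mean current when each $x_j$ is replaced, at each kick, by an independent uniform random angle. This is a noisy rotor model of the kind introduced in Ref. [15].

**Theorem 1 (saturation).** *For every $\gamma_*>0$ there is $\Lambda_0(\gamma_*)$, otherwise depending only on $w$ and $\hbar$, and equal to $1$ for small $\gamma_*$, with the following property. Let $\Lambda\ge\Lambda_0$ and $0<\gamma\le\gamma_*$. For every graph and all real $K_j,\varepsilon_{jl}$:*

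1. *The limit $I_j(\infty)$ exists, and $|I_j(n)-I_j(\infty)|\le Ce^{-cn^{\nu}}$ with $\nu=(2b+1)^{-2}$ and some $C,c>0$.*
2. *$I_j(\infty)$ is real-analytic in $(\gamma,K,\varepsilon)$ for $0<\gamma<\gamma_*$.*
3. *$\sup_n|I_j(n)-I_j^{\rm noise}(n)|\to0$ as $\Lambda\to\infty$.*

Thus one chaotic degree of freedom acts as white noise on the current for all times, at fixed $\hbar$. Broken spatial symmetry makes the saturated value nonzero.

**Theorem 2 (permanent current).** *Fix $\gamma_*$, and consider either of the following cases.*

*(a) $w(z)=\sin z+\lambda\sin2z$ with $0<|\lambda|<1/8$, and $j$ is any rotor. The two-body case $N=1$ is included.*

*(b) $w(z)=\cos z$, and $j$ belongs to a bond with $\sin\phi_{jl}\ne0$.*

*Then, for every sufficiently large $\Lambda$, $I_j(\infty)\neq0$ for almost all $\gamma\in(0,\gamma_*)$ and real $K,\varepsilon$. Conversely, if $w$ is even and all $\sin\phi_{jl}=0$, every current vanishes at all times.*

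In case (b) the partners are coupled symmetrically, so the direction is set by the interaction between the rotors. This case includes the sine-coupled pair of Ref. [10].

For large systems, define $\kappa=(2/\hbar)\sin(\hbar/2)$ and

$$\chi_m=\frac1{2\pi}\int_0^{2\pi}h_m(z)\,dz,\qquad h_m(z)=e^{i\gamma[w(z-m\hbar/2)-w(z+m\hbar/2)]/\hbar}.\tag{4}$$

**Theorem 3 (many-body current).** *Fix $\Delta$ and $R>0$, and let $|K_j|,|\varepsilon_{jl}|\le R$. There is $\gamma_0$ such that the following holds for $\gamma\ge\gamma_0$ and $\Lambda\ge\Lambda_0(\gamma)$. The constants in Theorem 1(1) are independent of the graph. The currents converge, uniformly in $n$, along finite subgraphs exhausting any infinite graph with these bounds. For all $2\le n\le\infty$,*

$$\Big|I_j(n)+\hat g(1)\,K_jJ_1(\kappa K_j)\prod_{l\sim j}J_0(\kappa\varepsilon_{jl})\;{\rm Im}\,\chi_1\Big|\le\eta(\gamma)|\chi_1|+\eta'(\gamma,\Lambda).\tag{5}$$

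*Here $J_0,J_1$ are Bessel functions. The errors are independent of $n$, $j$ and the graph, with $\eta\to0$ as $\gamma\to\infty$ and $\eta'\to0$ as $\Lambda\to\infty$.*

For the interaction in case (a), put $\tau=\kappa\gamma$ and $\lambda'=2\lambda\cos(\hbar/2)$. Then $|\chi_1|=O(\tau^{-1/2})$, and

$${\rm Im}\,\chi_1=\frac1{\sqrt{2\pi\tau}}\left[\frac{\sin((1-\lambda')\tau-\frac\pi4)}{\sqrt{1-4\lambda'}}-\frac{\sin((1+\lambda')\tau-\frac\pi4)}{\sqrt{1+4\lambda'}}\right]+O(\tau^{-3/2}).\tag{6}$$

Take a regular lattice with uniform couplings that avoid the zeros of the Bessel factors, and let $\Lambda$ be large enough for the given $\gamma$. For a set of $\gamma$ of positive density, all rotors then drift forever in the same direction, with velocity of order $\gamma^{-1/2}$. The direction reverses infinitely often as $\gamma$ grows.

The scope of these results should be stated precisely. The partner is a cat map with an unbounded kicking potential, and it is not a second rotor. We do not decide whether the bare pair of Ref. [10] localizes, and we do not prove the acceleration seen there in the Harper model. Theorem 2 concerns almost all parameters and does not certify a particular numerical choice.

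*Summary:* Interactions and broken inversion symmetry can produce a directed current that lasts forever in a closed, nonresonant quantum system. Bounded energy rules this out for coupled rotors alone. One sufficiently chaotic partner per rotor is enough, and it acts as noise at all times. At strong coupling the current is explicit and persists for arbitrarily many particles.

---

# Supplementary material

Section I proves the Proposition. Sections II and III turn the dynamics into a contraction on Fourier coefficients. Sections IV, V and VI prove Theorems 1, 3 and 2, respectively. The Fourier description goes back to Ref. [16], and the weights used for the partner adapt those of Faure and Roy for classical hyperbolic maps [17].

## I. LOCALIZATION AND TIME REVERSAL

Under $H_0$ the quasi-momentum $\beta$ is conserved. On the ladder $p=\beta+\hbar\ell$, $\ell\in\mathbb Z^N$, write the Floquet operator as $U_\beta=D_\beta U_{\rm kick}$, with $D_\beta$ diagonal. Set $P_\beta(\ell,n)=|\langle\ell|U_\beta^n|0\rangle|^2$.

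The kinetic energy is even. Complex conjugation in position space therefore sends $|\ell\rangle$ to $|-\ell\rangle$ and $U_\beta$ to $D_{-\beta}^\dagger U_{-\beta}^{-1}D_{-\beta}$. Hence

$$P_\beta(\ell,n)=P_{-\beta}(-\ell,-n).$$

By Wiener's theorem, the time averages of $P_\beta(\ell,n)$ over positive and over negative $n$ have the same limit $\bar P_\beta(\ell)$. It is the sum of the squared moduli of the atoms of the corresponding spectral measure. Thus $\bar P_\beta(\ell)=\bar P_{-\beta}(-\ell)$.

Since $g$ is even, dominated convergence shows that the momenta with $|\ell|\le L$ contribute zero to the limiting averaged current. The energy bound limits the remaining contribution to $C/L$. Letting $L\to\infty$ proves the Proposition. ∎

## II. EVOLUTION OF PERIODIC OBSERVABLES

Expand observables in the Weyl operators $e^{i(k\cdot q+m\cdot p+r\cdot x+s\cdot y)}$, with $k,m,r,s\in\mathbb Z^N$. Norms below are $\ell^2$ norms of the coefficients, or the induced operator norms. One Heisenberg period acts on the coefficients as $\mathcal U=\mathcal K\mathcal H\mathcal F$, where free motion is

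$$\mathcal F:(k,m,r,s)\mapsto(k,m+k,r,s+r).$$

The kicks conserve $(m,s)$. Using $e^{i(kq+mp)}=e^{imp/2}e^{ikq}e^{imp/2}$, one finds that at fixed $(m,s)$ they multiply the symbol by

$$\mathcal H=\prod_jh_{m_j-s_j}(q_j-x_j)\,e^{i\Lambda s_jx_j},\qquad \mathcal K=e^{i\Phi_m(q)},\tag{S.1}$$

where $\Phi_m(q)=[V(q-m\hbar/2)-V(q+m\hbar/2)]/\hbar$. Write $V=\sum_vc_v\cos(v\cdot q+\phi_v)$, where $v$ runs over the unit vectors $e_j$ and the bond vectors $e_j-e_l$. Then

$$\Phi_m(q)=\frac2\hbar\sum_vc_v\sin(v\cdot m\hbar/2)\sin(v\cdot q+\phi_v).\tag{S.2}$$

These formulas also define $\mathcal U$ for complex couplings. The map $\mathcal U$ preserves finiteness of all exponential moments of the coefficients, which justifies the conjugations by weights below. The zero mode is decoupled from all others.

A nonzero $k$ or $r$ shifts the support of $g$ off itself. The initial expectation of a mode is therefore

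$$\delta_{k0}\,\delta_{r0}\prod_j\hat g(m_j)\hat g(s_j).\tag{S.3}$$

Put $G=\sum_m\hat g(m)^2<\infty$. The force $F_j=-\partial_jV-\gamma w'(q_j-x_j)$ has no zero mode, and

$$I_j(n)=\sum_{t=0}^{n-1}u_j(t),\qquad u_j(t)=\langle\mathcal U^tF_j\rangle .\tag{S.4}$$

In the noise model, the term $\gamma w'$ averages to zero. The factor $\mathcal H$ is replaced by $\prod_j\chi_{m_j}\Pi_j$, where $\Pi_j$ projects onto $r_j=s_j=0$.

## III. CONTRACTION ESTIMATES

Write $S(m)=\sin^2(m\hbar/2)$, and define

$$\sigma_j=S(m_j)+\mathbf 1[s_j\ne0],\qquad \sigma=\sum_j\sigma_j,\qquad B=e^{-a\sigma}.$$

The constant $a>0$ is fixed in Lemma 1. Let $\tilde B$ be $B$ evaluated at $(m+k,s+r)$, so that $B\mathcal F=\mathcal F\tilde B$. For $\theta\in[-1,1]^N$, write $A^\theta=e^{\theta\cdot k}Ae^{-\theta\cdot k}$. We will repeatedly use

$$S(m)+S(m+k)\ge\tfrac12S(k).\tag{S.5}$$

### A. Dephasing by one kick

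**Lemma 1.** *There is $c_w>0$ such that $|\chi_m|\le e^{-10aS(m)}$ with $a=c_w\log(1+4\gamma^2/\hbar^2)$.*

*Proof.* With $\xi=m\hbar$, we have $h_m=e^{i\tau W_\xi}$, where

$$\tau=\frac{2\gamma}{\hbar}\sin\frac\xi2,\qquad W_\xi(z)=-i\sum_n\hat w(n)\frac{\sin(n\xi/2)}{\sin(\xi/2)}e^{inz}.$$

Extended continuously to all real $\xi$, the $W_\xi$ form a compact family of real, mean-zero trigonometric polynomials. None is constant, because $\hat w(1)\neq0$.

Uniformly in $\xi$, the modulus of the mean of $e^{i\tau W_\xi}$ is

- at most $1-c\tau^2$ for small $\tau$, by Taylor expansion;
- bounded away from $1$ on compact sets of $\tau\ne0$;
- $O(|\tau|^{-1/D})$ for some $D$, by van der Corput's lemma [18].

The last bound applies because, by compactness, some derivative of $W_\xi$ of order between $1$ and $D$ is bounded away from zero at each point.

The modulus is therefore at most $(1+\tau^2)^{-10c_w}$ for some $c_w>0$. Now use $\log(1+AS)\ge S\log(1+A)$ for $0\le S\le1$. ∎

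### B. The chaotic partner

Introduce the weight $\Omega=\prod_je^{\alpha(|s_j|-|s_j+r_j|)}$, which equals $1$ when $r=0$. Then $\Omega\,\mathcal U\,\Omega^{-1}=\mathcal KM\mathcal F$, where $M=\bigotimes_jM_j$ and

$$M_j=e^{\alpha(|s_j|-|s_j+r_j|)}\,\mathcal H_j\,e^{\alpha(|s_j|-|s_j-r_j|)} .$$

**Lemma 2.** *Put $\omega=e^{1-\alpha}$ and $\|w\|_{\alpha+1}=\sum_n|\hat w(n)|e^{(\alpha+1)|n|}$. Suppose that*

$$4\omega\le e^{-5a},\qquad \alpha\Lambda\ge10a+\frac{2\gamma}\hbar\|w\|_{\alpha+1}.\tag{S.6}$$

*Then $\|M_j^\theta\|\le e^{-5a\sigma_j}$ in each sector $(m_j,s_j)$.*

*Proof.* Drop the index $j$. First let $s\ne0$. The $n$th Fourier coefficient of $h_{m-s}$ sends $(k,r)$ to $(k+n,r')$, with $r'=r+\Lambda s-n$. We have

$$|s+r'|+|s-r|\ge|(2+\Lambda)s-n|\ge(2+\Lambda)|s|-|n|.$$

The weights therefore contribute at most $e^{-\alpha\Lambda+(\alpha+1)|n|}$. The norm $\|\cdot\|_{\alpha+1}$ is submultiplicative, so summing over $n$ gives

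$$\|M^\theta\|\le\exp\Big(-\alpha\Lambda+\frac{2\gamma}{\hbar}\|w\|_{\alpha+1}\Big)\le e^{-10a}\le e^{-5a\sigma}.\tag{S.7}$$

Now let $s=0$. Then $\mathcal H$ is unitary and conserves $k+r$, so

$$M^\theta=e^{-\alpha|r|-\theta r}\,\mathcal H\,e^{-\alpha|r|+\theta r}.$$

The compression of $\mathcal H$ to $r=0$ is the scalar $\chi_m$. Put $X=|\chi_m|$ and $\rho=\sqrt{1-X^2}$. With respect to the splitting into $r=0$ and $r\ne0$, the block norms of $M^\theta$ are bounded by

$$\begin{pmatrix}X&\omega\rho\\ \omega\rho&\omega^2\end{pmatrix}.\tag{S.8}$$

Let $E=X+2\omega(1-X)$. Since $E\ge2\omega$, we have $(E-X)(E-\omega^2)\ge2\omega^2(1-X)\ge\omega^2\rho^2$. Hence $E$ bounds the top eigenvalue of (S.8).

With $y=e^{-5aS(m)}$, Lemma 1 gives $X\le y^2$, and (S.6) gives $y\ge4\omega$. Therefore

$$E-y\le(1-y)\,[2\omega-(1-2\omega)y]\le0.\qquad∎$$

Choose $\alpha$, and then $\Lambda_0$, so that (S.6) holds at $\gamma_*$. It then holds for all $\gamma\le\gamma_*$ and $\Lambda\ge\Lambda_0$. For small $\gamma_*$ we may take $\alpha=3$ and $\Lambda_0=1$.

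The bound of Lemma 2 survives, with $a/2$ in place of $a$, when $\gamma$ moves in a complex disc of small radius $\delta$. To see this, write $S=S(m)$. The function $h_m$ changes by $O(\delta\sqrt S)$. The number $\chi_m$ changes by $O(\delta S)$, because $W_\xi$ has mean zero.

Since $\rho=O(\sqrt S)$, the upper diagonal entry and the squared off-diagonal entry of (S.8) change by $O(\delta S)$. The lower diagonal entry changes by $O(\delta)$. For small $S$ the diagonal entries are separated, so the top eigenvalue changes by $O(\delta S)$. For $S$ bounded below, the same conclusion is immediate. Finally, (S.7) changes only by a factor $e^{O(\delta)}$.

### C. The rotor kicks

For complex couplings, define

$$\iota=\max_v\big(|{\rm Im}\,c_v|\cosh(v\cdot\theta)+|{\rm Re}\,c_v|\,|\sinh(v\cdot\theta)|\big).$$

**Lemma 3.** *For any $a>0$, put $d=\min\{1,aS(1)/2\}$. If*

$$32\Delta(2\Delta+1)\,\iota^2\le ad\hbar^2,\tag{S.9}$$

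*then $\|\tilde BB\,\mathcal K^\theta\|\le1$, for every $N$.*

*Proof.* Fix $(m,r,s)$. The operator $\mathcal K^\theta$ multiplies by $e^{i\Phi_m(q-i\theta)}$. Its squared modulus is $\exp\sum_vU_v$, where $U_v$ is a real sinusoid in $v\cdot q$. By (S.2), the amplitudes $A_v$ of these sinusoids satisfy

$$\sum_vA_v^2\le\frac{16\iota^2}{\hbar^2}\sum_vS(v\cdot m)\le\frac{16\iota^2}{\hbar^2}(2\Delta+1)\sigma.\tag{S.10}$$

Divide the terms $v$ into $z=2\Delta$ classes, so that terms in one class involve disjoint sites. One class holds the on-site terms, and a greedy edge coloring supplies the others.

Consider a term $v$ and a site $j$ that it involves. Let $Q$ project onto the $k_j$ with $S(m_j+k_j)\ge S(1)/4$. By (S.5), two consecutive values of $k_j$ cannot both fail this condition. The operator $u=zU_v$ shifts $k_j$ by $\pm1$, so $(1-Q)u(1-Q)=0$. With $A=zA_v$,

$$|\langle\psi,u\psi\rangle|\le2A\|\psi\|\,\|Q\psi\|\le d\|Q\psi\|^2+\frac{A^2}{d}\|\psi\|^2.$$

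For $A\le1$, use $e^u\le1+u+A^2$. For $A\ge1$, use $e^u\le e^A$. In both cases we obtain the operator inequality

$$e^u\le e^{2A^2/d}(1+dQ)\le e^{2A^2/d}\,e^{2aS(m_j+k_j)}.$$

Within one class these inequalities act on different tensor factors, so they can be multiplied. Hölder's inequality in $q$ then gives

$$\|\mathcal K^\theta\psi\|^2\le\prod_{\rm classes}\big\langle\psi,e^{z\sum_{v\in{\rm class}}U_v}\psi\big\rangle^{1/z}\le e^{(2z/d)\sum_vA_v^2}\,\|\tilde B^{-1}\psi\|^2 .$$

By (S.9) and (S.10), the last exponential is at most $e^{2a\sigma}$. Thus $\|B\mathcal K^\theta\tilde B\|\le1$. The same argument applies to $(\mathcal K^\theta)^\dagger$, which has the same modulus. Taking adjoints gives the claim. ∎

## IV. SATURATION OF THE CURRENT

The damping $B$ has no gap, because $S(m)$ can be arbitrarily small. We show that the weakly damped modes are hard to reach. Define

$$\|A\|_*=\|e^{|k|_1+|m|_1}\Omega A\|,\qquad \zeta=\sum_{(m,s)\in\mathbb Z^2\setminus\{0\}}\hat g(m)^2\hat g(s)^2e^{-2a(S(m)+\mathbf 1[s\neq0])}.$$

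By dominated convergence, $\zeta\to0$ as $a\to\infty$.

**Lemma 4.** *Suppose the bounds of Lemmas 2 and 3 hold for $\theta=0$ and all $\theta=\pm\theta_0e_j$, where $0<\theta_0\le1$. Put $\mu=\min\{\theta_0,ac_0^2/2\}$. If $A$ has no zero mode, then for $t\ge1$,*

$$|\langle\mathcal U^tA\rangle|\le5N^{3/2}G^N\sqrt\zeta\;t\,e^{-\mu(t-1)^\nu}\|A\|_* .\tag{S.11}$$

*Proof.* By Lemma 2, $M=B^5M'$ with $\|M'^\theta\|\le1$. Using $B\mathcal F=\mathcal F\tilde B$, we obtain

$$T:=\tilde B^2\,\mathcal KM\mathcal F\,\tilde B^{-2}=ZY,\qquad Z=B^2\tilde B,\qquad Y=(\tilde BB\mathcal K)M'\mathcal F.$$

Lemma 3 gives $\|Y^\theta\|\le1$.

On modes with $k=r=0$, we have $\Omega=1$ and $\tilde B^{-2}Z=B$. The functional (S.3), multiplied by $B$ and restricted to nonzero modes, has squared norm $(1+\zeta)^N-1\le N\zeta G^{2N}$. With $\psi=\tilde B^2\Omega A$, it follows that

$$|\langle\mathcal U^tA\rangle|\le\sqrt{N\zeta}\;G^N\,\|T^{t-1}\psi\|.$$

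It remains to prove $\|T^t\psi\|\le5Nt\,e^{-\mu t^\nu}\|A\|_*$ for $t\ge1$. Set $L=t^\nu$ and $L'=L^{2b+2}$.

*First cutoff.* Let $P_1$ project onto $|k|_\infty\le L$. Both $T$ and $P_1$ are contractions in each norm $\|e^{\pm\theta_0k_j}\,\cdot\,\|$. At each step, $P_1$ therefore discards a vector of norm at most $2Ne^{-\theta_0L}\|A\|_*$. Telescoping gives

$$\|T^t\psi-(P_1T)^t\psi\|\le2Nt\,e^{-\mu L}\|A\|_* .$$

*Second cutoff.* Put $\mu'=\mu L^{-2b-1}$. On the range of $P_1$, if $k_j\ne0$, then (3) and (S.5) give

$$Z\le e^{-\mu L^{-2b}}\le e^{-\mu'|k_j|}.$$

Also, $e^{\pm\mu'm_j}Y=Ye^{\pm\mu'(m_j+k_j)}$. Together these show that $P_1T$ is a contraction in each norm $\|e^{\pm\mu'(m_j+k_j)}\,\cdot\,\|$.

Let $P_2$ impose both $|k|_\infty\le L$ and $|m+k|_\infty\le L'$. Since $\mu'L'=\mu L$, the same telescoping gives

$$\|(P_1T)^t\psi-(P_2T)^t\psi\|\le2Nt\,e^{-\mu L}\|A\|_* .$$

*Decay inside the cutoffs.* Every nonzero mode in the range of $P_2$ has $Z\le e^{-\mu L'^{-2b}}$. There are three cases:

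- If $k\neq0$, use (3) and (S.5).
- If $k=0$ and $m\ne0$, use (3).
- If $k=m=0$, then $s\ne0$ or $s+r\ne0$, so $Z\le e^{-a}$.

Since $\nu=(2b+1)^{-2}$, we have $tL'^{-2b}=L$. Hence $\|(P_2T)^t\psi\|\le e^{-\mu L}\|A\|_*$. Adding the three bounds completes the proof. ∎

*Proof of Theorem 1.* Fix real parameters. Condition (S.9) holds, even with $a/2$ in place of $a$, if $\theta_0$ and the imaginary parts of the couplings are small enough. Lemma 4 with $A=F_j$ therefore applies uniformly in a complex neighborhood of $(\gamma,K,\varepsilon)$. Each $u_j(t)$ is analytic, so summing (S.4) proves parts 1 and 2.

The noise operator $\chi_{m_j}\Pi_j$ obeys the bound of Lemma 2, by Lemma 1. Thus Lemma 4, convergence, and analyticity in $(K,\varepsilon)$ also hold for the noise model.

Now let $\Lambda\to\infty$, with $\alpha\to\infty$ so slowly that the exponential in (S.7) tends to zero. Equations (S.7) and (S.8) give $\|M_j-\chi_{m_j}\Pi_j\|\to0$. Also $\|\Omega\,w'(q_j-x_j)\|\to0$. Hence $u_j(t)\to u_j^{\rm noise}(t)$ for each $t$. The bound (S.11) is uniform in $\Lambda$, so dominated convergence proves part 3. ∎

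## V. MANY-BODY LIMIT

### A. Bounds independent of the graph

We remove the factor $G^N$ by a standard cluster-expansion device, inclusion–exclusion combined with the Schwarz lemma.

Set $R'=8G\Delta^2R$ and $\theta_0=1$. For complex bond couplings with $|\varepsilon_{jl}|\le R'$, we have $\iota\le3R'$. Since $a\to\infty$ with $\gamma$, we can choose $\gamma_0$ so that (S.9) holds and $\mu=1$ for $\gamma\ge\gamma_0$.

Fix $j$ and $t$. For a set $\mathcal Y$ of bonds, let $u^{\mathcal Y}$ be $u_j(t)$ with all other bonds switched off. Then

$$u_j(t)=\sum_{\mathcal X}u_{\mathcal X},\qquad u_{\mathcal X}=\sum_{\mathcal Y\subset\mathcal X}(-1)^{|\mathcal X\setminus\mathcal Y|}u^{\mathcal Y}.$$

The quantity $u^{\mathcal Y}$ depends only on the connected component of $j$, which has at most $|\mathcal Y|+1$ sites. Thus $u_{\mathcal X}=0$ unless $\mathcal X$ is empty, or is connected and touches $j$. There are at most $\Delta^{2\ell}$ such sets with $\ell$ bonds, since each is traced by a walk of length $2\ell$ starting at $j$.

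Moreover, $u_{\mathcal X}$ vanishes whenever one of its couplings does. Apply the Schwarz lemma in each coupling, and use (S.11) with $N^{3/2}\le2^N$. For $|\mathcal X|=\ell$ this gives

$$|u_{\mathcal X}|\le5\Big(\frac{2R}{R'}\Big)^{\ell}(2G)^{\ell+1}\sqrt\zeta\;t\,e^{-(t-1)^\nu}\sup\|F_j\|_* .\tag{S.12}$$

The supremum is over the complex couplings and is bounded independently of the graph. Since $4G\Delta^2R/R'=1/2$, the sum over $\mathcal X$ and $t$ converges absolutely and uniformly. This proves the uniform relaxation bound and the existence of the infinite-graph limit.

For fixed $t$ and $\ell$, the convergence to the noise model in Sec. IV is uniform over the clusters and their couplings. Dominated convergence with (S.12) therefore gives

$$\eta'(\gamma,\Lambda):=\sup|I_j(n)-I_j^{\rm noise}(n)|\to0\qquad(\Lambda\to\infty),$$

where the supremum is over $n$, $j$, the graphs and the allowed real couplings.

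### B. The leading term

We now work in the noise model. The modes of $F_j$ are $k=\pm e_j$ and $k=\pm(e_j-e_l)$, so $u_j(0)=0$. After one free step these modes have $m=k$. They then acquire a factor $\chi_{\pm1}$ or $|\chi_1|^2$, respectively, where $\chi_{-1}=\overline{\chi_1}$.

Only boundedly many terms of (S.2) act on them. Hence $\|\mathcal UF_j\|_*\le C|\chi_1|$, with $C$ independent of $\gamma$ and of the graph, also for complex couplings bounded by $R'$. Applying the argument of Sec. V A to $\mathcal UF_j$ gives

$$\sum_{t\ge2}|u_j(t)|\le C\sqrt\zeta\,|\chi_1| .$$

For $t=1$, the bond forces contribute $O(|\chi_1|^2)$. For the on-site force, Eqs. (S.2) and (S.3) give

$$\langle\mathcal Ue^{iq_j}\rangle=\hat g(1)\chi_1\int\frac{dq}{(2\pi)^N}\,e^{iq_j+i\kappa K_j\sin q_j}\prod_{l\sim j}e^{i\kappa\varepsilon_{jl}\sin(q_j-q_l+\phi_{jl})},$$

with $\phi_{lj}=-\phi_{jl}$. Integrating first over the neighbors yields

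$$\langle\mathcal Ue^{iq_j}\rangle=-\hat g(1)\chi_1J_1(\kappa K_j)\prod_{l\sim j}J_0(\kappa\varepsilon_{jl}).$$

Take the imaginary part and multiply by $K_j$. This proves (5) with $\eta=C(\sqrt\zeta+|\chi_1|)$, which tends to zero as $\gamma\to\infty$. Theorem 3 follows. ∎

## VI. NONZERO CURRENT

If $V$ and $w$ are even, inversion of all positions and momenta preserves both $H$ and the initial state. All currents then vanish, which proves the converse in Theorem 2.

For the direct statement, it suffices to find one real point $(\gamma_1,K,\varepsilon)$ at which $I_j^{\rm noise}(\infty)\ne0$. Enlarge $\gamma_*$, if necessary, so that it exceeds $\gamma_1$. By Theorem 1(3), $I_j(\infty)\ne0$ at that point for all large $\Lambda$. By Theorem 1(2), $I_j(\infty)$ is then a nonzero real-analytic function on a connected domain, so its zero set has measure zero.

### A. Asymmetric interaction with the partner

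In case (a), $\chi_1$ is the mean of $e^{-i\tau(\cos z+\lambda'\cos2z)}$, with $\tau=\kappa\gamma$ and $0<|\lambda'|<1/4$. The function $\cos z+\lambda'\cos2z$ has only the critical points $0$ and $\pi$. Its values there are $1+\lambda'$ and $-1+\lambda'$, and its second derivatives are $-(1+4\lambda')$ and $1-4\lambda'$. Stationary phase [18] gives

$$\chi_1=\frac1{\sqrt{2\pi\tau}}\left[\frac{e^{-i(1+\lambda')\tau+i\pi/4}}{\sqrt{1+4\lambda'}}+\frac{e^{i(1-\lambda')\tau-i\pi/4}}{\sqrt{1-4\lambda'}}\right]+O(\tau^{-3/2}),$$

and hence (6).

The bracket in (6) is a nonzero almost periodic function with mean zero. It therefore takes each sign, with modulus bounded below, on a set of positive density. Set $\varepsilon=0$ and choose $K_j$ with $J_1(\kappa K_j)\ne0$. For large $\gamma_1$ in such a set, the leading term found in Sec. V B exceeds the remainder. This supplies the required point.

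### B. Asymmetric interaction between rotors

In case (b), label the bond $\langle12\rangle$ with $j=1$, and switch off all couplings except $K_1$, $K_2$ and $\varepsilon=\varepsilon_{12}$. Now $\chi_m=J_0(2\gamma\sin(m\hbar/2)/\hbar)$ is real. We show that the Taylor coefficient of $K_1K_2\varepsilon$ in $I_1^{\rm noise}(\infty)$ is nonzero. Both terms of the force contribute.

*The bond force.* For the term $\varepsilon\sin(q_1-q_2+\phi_{12})$, the dynamics may be evaluated at $\varepsilon=0$, where the rotors are independent. By parity,

$$\langle\mathcal U^te^{\pm iq_j}\rangle=K_j\Gamma_t+O(K_j^2)$$

with $\Gamma_t$ real. Section V B gives $\Gamma_1=-\kappa\hat g(1)\chi_1/2$. The contribution to the coefficient is $\sin\phi_{12}\sum_t\Gamma_t^2$. Its modulus is at least

$$\tfrac14|\sin\phi_{12}|\,\kappa^2\hat g(1)^2\chi_1^2.\tag{S.13}$$

*The on-site force.* For the term $K_1\sin q_1$, follow the mode $k=e_1$; the mode $-e_1$ gives the complex conjugate. The $\varepsilon$ and $K_2$ terms of (S.2) must each act once, and each supplies a factor of modulus at most $1/\hbar$. The $K_2$ term vanishes while $m_2=0$, and the final $k$ must be zero. The only possible histories are therefore as follows.

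1. The mode passes through $m=(1,0),\dots,(t,0)$, where the $\varepsilon$ term changes $k$ to $e_2$.
2. It passes through $m=(t,1),\dots,(t,t')$, where the $K_2$ term changes $k$ to $0$.
3. It stays at $m=(t,t')$ for any number of steps.

Summing over the duration of the last stage bounds this contribution by

$$\frac1{\hbar^2}\sum_{t,t'\ge1}\frac{|\chi_1\cdots\chi_t|\;|\chi_1\cdots\chi_{t'}|\;|\chi_t|^{t'}}{1-|\chi_t\chi_{t'}|}.\tag{S.14}$$

Factor out $\chi_1^2$. Each remaining term still contains $\chi_t$, so it tends to zero as $\gamma\to\infty$. For $a\ge1$, Lemma 1, Eq. (3) and Eq. (S.5) bound these terms by $Ct^{2b}e^{-c(t+t')}$, uniformly in $\gamma$. By dominated convergence, (S.14) is $\chi_1^2$ times a quantity that tends to zero.

For large $\gamma_1$ with $\chi_1\ne0$, the contribution (S.13) thus exceeds (S.14). The Taylor coefficient is nonzero, so $I_1^{\rm noise}(\infty)\ne0$ at some real point. This completes the proof of Theorem 2. ∎
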